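\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\Gm{\mathbb{G}_m}

\begin{document}

\title[Doubly exponential asymptotics: a short proof]{Varieties of general
type with doubly exponential asymptotics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esser, Totaro, and Wang found smooth projective varieties of general type
whose volume is doubly exponentially small in the dimension, and others with
doubly exponentially many vanishing plurigenera. We give a short proof of
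their theorem, with the same bounds in every dimension. One family of
weighted projective hypersurfaces serves both purposes, and a count of pole
orders at infinity replaces the analysis of singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective $n$-fold. Its \textit{volume} is
$$\vol(X)=\lim_{\ell\to\infty} n!\,h^0(X,\ell K_X)/\ell^n,$$
and $X$ has \textit{general type} when this number is not zero.
Hacon--M\textsuperscript{c}Kernan, Takayama, and Tsuji proved that
$|\ell K_X|$ is then birational for all $\ell$ beyond a bound that depends
only on $n$ \cite{HM,Takayama,Tsuji}. In particular, the volume is bounded
away from zero in each dimension. Esser, Totaro, and Wang showed that any such
bounds are at least doubly exponential \cite[Theorem 1.1]{ETW}. Our aim is a
simpler proof of their result, which reads as follows.

\begin{theorem}[Esser--Totaro--Wang]
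\label{main}
Each of the following properties holds for some smooth complex projective
$n$-fold $X$ of general type, for every $n$ in the indicated range.
\begin{enumerate}
\item $(n\geq 3)$ $\vol(X)<1/2^{2^{n/2}}$, and the geometric genus
$p_g(X)=h^0(X,K_X)$ is positive.
\item $(n\geq 2)$ No system $|\ell K_X|$ with $\ell<2^{2^{(n-2)/2}}$ gives a
birational embedding.
\item $(n\geq 2)$ $H^0(X,\ell K_X)=0$ whenever $1\leq \ell<2^{2^{(n-4)/2}}$.
\end{enumerate}
\end{theorem}

Earlier, Ballico, Pignatelli, and Tasin had reached volume roughly $1/n^n$
and roughly $n/3$ vanishing plurigenera \cite{BPT}. Both papers resolve
weighted projective hypersurfaces, and the work lies in showing that these
have canonical singularities. In \cite{ETW}, this takes Iano-Fletcher's
criterion for quasi-smoothness, a description of the quotient singularities
on the base locus, and the Reid--Tai criterion. The hardest part is (3), which
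has its own family of examples and needs a separate congruence on each of
several strata.

We use none of these tools. The \textit{upper} bounds on plurigenera in
Theorem \ref{main} depend only on the hypersurface in codimension one
(Lemma \ref{upper}). So the real issue is to show that a resolution has
general type. For that, we place the hypersurface in $\Gm^{r-1}\times\A^k$
and compactify this space to a smooth variety $Y$, on which the hypersurface
moves in a basepoint-free system of some class $L$. The equation involves
enough perfect powers to force a pole of order at least $2$ along every
divisor at infinity. As a result, the poles at infinity of a logarithmic
volume form use up at most half of $L$. The $k$ coordinate hyperplanes use up
slightly less than the other half, and so $K_Y+L$ is big
(Proposition \ref{criterion}).

This argument leaves the smallest weights almost free, and one family
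(Proposition \ref{family}) gives all three parts. Choosing a weight equal to
$1$ recovers the hypersurfaces used in \cite{ETW} for (1) and (2). Choosing
the smallest weights nearly equal gives (3), by examples that need not be
quasi-smooth. As in \cite{ETW}, a threefold of Iano-Fletcher and the Godeaux
surface fill in a few cases with $n\leq 4$.

The idea of taking the weights from Sylvester's sequence and repeating each
one is due to \cite{ETW}, inspired by Koll\'ar's log pair of small volume
(see the introduction there). That paper also exploits subsets of the weights
with a prescribed sum, as a local test for canonical singularities. Computing
pluricanonical forms by adjunction on a compactified torus goes back to
Khovanskii \cite{Khovanskii} and Fine \cite[Appendix to section 4]{Reid}, and
Batyrev gives a general formula for the Kodaira dimension in those terms
\cite{Batyrev}. The interior point property below is the condition on weights
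studied by Skarke \cite{Skarke}. Totaro has used hypersurfaces that are not
quasi-smooth for the analogous problems on klt varieties \cite{Totaro}. The
proof does not rely on the results of these papers.

\section{Preliminaries on Weighted Projective Hypersurfaces}

We work over $\C$. The weighted projective space $\PP(w_0,\ldots,w_{n+1})$ is
Proj of the polynomial ring $S$ with variables of degrees
$w_0,\ldots,w_{n+1}$. Weights are always counted with multiplicity, and
$w^{(2)}$ stands for two copies of $w$. A \textit{smooth model} of a variety
is a smooth projective variety birational to it. All smooth models have the
same pluricanonical forms.

We begin with a standard consequence of adjunction.

\begin{lemma}
\label{upper}
Let $w_0,\ldots,w_{n+1}$ be positive integers, and let $e=1+\sum w_i$. Suppose
that at least three of the $w_i$ divide $e$, and that for each prime $p$, at
least three of the $w_i$ are prime to $p$. Then a general hypersurface $X$ of
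degree $e$ in $\PP(w_0,\ldots,w_{n+1})$ is irreducible, and a smooth model $W$
of $X$ has the following properties.
\begin{enumerate}
\item $\vol(W)\leq e/(w_0\cdots w_{n+1})$.
\item If two of the weights exceed $\ell$, then $|\ell K_W|$ is not
birational.
\item If $1\leq \ell<\min w_i$, then $H^0(W,\ell K_W)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=\{f=0\}\subset\A^{n+2}$ be the cone over $X$, and let $V^\circ\subset V$
be the open set where at most two coordinates vanish. Its complement has
codimension at least $2$ in $V$. By the first hypothesis, the polynomials of
degree $e$ have no common zero on $V^\circ$, so $V^\circ$ is smooth by
Bertini's theorem. Hence $V$ is normal by Serre's criterion and, being
connected, irreducible. By the second hypothesis, $\Gm$ acts freely on
$V^\circ$. So $X^\circ=V^\circ/\Gm$ is a smooth open subset of $X$, and
$\ell$-canonical forms on $X^\circ$ correspond to $\Gm$-invariant
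$\ell$-canonical forms on $V^\circ$.

The residue of $dx_0\wedge\cdots\wedge dx_{n+1}/f$ trivializes $K_{V^\circ}$
and has degree $\sum w_i-e=-1$. Since $V$ is normal, it follows that
$$H^0(W,\ell K_W)\subset H^0(X^\circ,\ell K_{X^\circ})=(S/f)_\ell.$$
This gives (3). In case (2), the elements of $S_\ell$ involve at most $n$
variables, so their ratios generate a field of transcendence degree less than
$n$. Finally, the Hilbert series $(1-T^e)/\prod(1-T^{w_i})$ of $S/f$ has a pole
of order $n+1$ at $T=1$, and its other poles are roots of unity and have order
at most $n-1$. Thus $\dim (S/f)_\ell\sim e\ell^n/(n!\prod w_i)$, which gives
(1).
\end{proof}

Next, let $x_1,\ldots,x_r$ be variables with positive weights $a_1,\ldots,a_r$.
Put $z=x_1\cdots x_r$ and $d=\deg z=\sum a_i$. Let $\Lambda\cong\Z^{r-1}$ be the
group of Laurent monomials of degree $0$ in the $x_i$. We say that the weights
have the \textit{interior point property} if $\gcd(a_1,\ldots,a_r)=1$ and the
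only homomorphism $v\colon\Lambda\to\Z$ satisfying
\begin{equation}
\label{ip}
v(M/z)\geq 0\quad\text{for all monomials $M$ of degree $d$ in the $x_i$}
\end{equation}
is $v=0$. (The second condition says that $z$ lies in the interior of the
Newton polytope of these monomials.) Here is the key step.

\begin{proposition}
\label{criterion}
Let $a_1,\ldots,a_r$ be weights with the interior point property and with sum
$d\geq 2$. Let $b_1,\ldots,b_k$ be positive divisors of $2d$ with sum $d-1$.
Then a general hypersurface $X$ of degree $2d$ in
$\PP(a_1,\ldots,a_r,b_1,\ldots,b_k)$ has a smooth model $W$ of general type. If
some $a_i$ equals $1$, then $p_g(W)>0$.
\end{proposition}

\begin{proof}
Let $y_j$ be the variable of weight $b_j$, and put $y=y_1\cdots y_k$ and
$m_j=2d/b_j\geq 2$. Since the $a_i$ have gcd $1$, there is a Laurent monomial
$\tau$ of degree $1$ in the $x_i$. Set $\eta_j=y_j/\tau^{b_j}$. The affine open
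set $U=\{z\neq 0\}$ of the weighted projective space has coordinate ring
$\C[\Lambda][\eta_1,\ldots,\eta_k]$, so $U\cong\Gm^{r-1}\times\A^k$.

The monomials of degree $2d$ in all the variables define a morphism
$\varphi\colon U\to\PP^N$, because $z^2$ is one of them. By resolution of
singularities, $\varphi$ extends to a morphism on a smooth projective variety
$Y$ that contains $U$ as the complement of a reduced divisor $B$. Let $L$ be
the pullback to $Y$ of the coordinate hyperplane corresponding to $z^2$. Then
$L$ is supported on $B$, and $M/z^2\in H^0(Y,L)$ for each monomial $M$ of
degree $2d$. We claim that
\begin{equation}
\label{double}
L\geq 2B.
\end{equation}

Suppose that a component $E$ of $B$ has coefficient at most $1$ in $L$. For a
monomial $M$ of degree $d$ in the $x_i$, the function $(M/z)^2$ has at most a
simple pole along $E$, so $M/z$ has no pole there. By the interior point
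property, $\ord_E$ vanishes on $\Lambda$. Likewise, $\eta_j^{m_j}$ is the
product of $y_j^{m_j}/z^2$ and an element of $\Lambda$, so it has at most a
simple pole along $E$, and $\eta_j$ has none. Thus $\ord_E\geq 0$ on the
coordinate ring of $U$. This means that the center $E$ of $\ord_E$ meets $U$,
which is absurd. So \eqref{double} holds. In particular,
$U=\varphi^{-1}(\A^N)$. Hence $\varphi\colon U\to\A^N$ is a proper morphism of
affine varieties, and so it is finite.

Let $W\sim L$ be the pullback of a general hyperplane. By Bertini's theorem,
$W$ is smooth and irreducible. It is a smooth model of $X$, since
$W\cap U=X\cap U$ is dense in both. (The equation of $X$ involves $y_1^{m_1}$,
so no $x_i$ divides it.) By adjunction, $K_W\sim(K_Y+L)|_W$.

Take $K_Y$ to be the divisor of the form
$$\operatorname{dlog}\chi_1\wedge\cdots\wedge\operatorname{dlog}\chi_{r-1}\wedge
\operatorname{dlog}\eta_1\wedge\cdots\wedge\operatorname{dlog}\eta_k,$$
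where the $\chi_i$ are a basis of $\Lambda$. This divisor is supported on $B+D$,
where $D$ is the closure of the divisor $\{\eta_1\cdots\eta_k=0\}\subset U$. A
wedge product of logarithmic differentials has at most simple poles, so
$K_Y\geq -B-D$. Together with \eqref{double}, this gives
\begin{equation}
\label{half}
K_Y+L\geq \tfrac12 L-D.
\end{equation}
For a monomial $M$ of degree $2d$, consider the rational function
$$g_M=\frac{My^{2d}}{z^{2d}}
=\frac{M}{z^2}\prod_{j=1}^k\Big(\frac{y_j^{m_j}}{z^2}\Big)^{b_j}.$$
It is a product of $1+\sum b_j=d$ elements of $H^0(Y,L)$, and it vanishes to
order at least $2d$ along $D$. By \eqref{half}, it is a section of $2d(K_Y+L)$.
The zeros of this section lie in $B\cup D$, so it restricts to a nonzero section
of $2dK_W$. The ratios $g_M/g_{z^2}=M/z^2$ are the coordinates of $\varphi$,
which is finite on $W\cap U$. Therefore $W$ is of general type.

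If $a_i=1$, take $M=x_i^{2d}$. Then $g_M=(x_iy/z)^{2d}$, so $x_iy/z$ is a section
of $K_Y+L$, and it restricts to a nonzero section of $K_W$.
\end{proof}

\section{Proof of the Main Result}

Sylvester's sequence $2,3,7,43,\ldots$ is given by $s_0=2$ and
$s_m=s_0\cdots s_{m-1}+1$. Its terms are pairwise coprime. For $m\geq 1$, write
$q=q_m=s_0\cdots s_{m-1}$. Then $q_{m+1}=q_m(q_m+1)$, and induction gives
\begin{equation}
\label{sylvester}
\frac1{s_0}+\cdots+\frac1{s_{m-1}}=1-\frac1q.
\end{equation}

\begin{proposition}
\label{family}
Let $m\geq 1$, and let $c_1,\ldots,c_h\leq q$ be positive integers with gcd $1$
whose sum $t$ is $q+1$ or $2q+1$. Let $d=qt$. Then a general hypersurface of
degree $2d$ in
$$\PP\big((d/s_0)^{(2)},\ldots,(d/s_{m-1})^{(2)},\,t-1,\,c_1,\ldots,c_h\big)$$
has a smooth model $W$ of general type and dimension $2m+h-1$. Moreover:
\begin{enumerate}
\item $\vol(W)\leq 2q^2/\big(d^{2m-1}(t-1)c_1\cdots c_h\big)$, and $p_g(W)>0$ if
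some $c_j$ equals $1$.
\item $|\ell K_W|$ is not birational for $\ell<d/2$.
\item $H^0(W,\ell K_W)=0$ for $1\leq\ell<\min c_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Divide the weights into two blocks,
$$a=(d/s_0,\ldots,d/s_{m-1},c_1,\ldots,c_h),\qquad
b=(d/s_0,\ldots,d/s_{m-1},t-1).$$
By \eqref{sylvester}, these have sums $d$ and $d-1$, and every entry of $b$
divides $2d$. To apply Proposition \ref{criterion}, we check that $a$ has the
interior point property. Its entries have gcd $1$ because the $c_j$ do. Call
its variables $x_0,\ldots,x_{m-1},u_1,\ldots,u_h$, put $u=u_1\cdots u_h$, and let
$v$ satisfy \eqref{ip}. The monomials $u^q$ and $x_i^{s_i}$ have degree $d$, and
\eqref{sylvester} gives
$$\frac{u^q}{z}\prod_{i=0}^{m-1}\Big(\frac{x_i^{s_i}}{z}\Big)^{q/s_i}=1.$$
So $v(u^q/z)=v(x_i^{s_i}/z)=0$. For $i\neq j$, the expression
$u^qu_j^{c_i}/u_i^{c_j}$ is also a monomial of degree $d$, because $c_j\leq q$.
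Hence $v(u_j^{c_i}/u_i^{c_j})\geq 0$, and equality follows by exchanging $i$ and
$j$. Thus $v$ kills the $m+h-1$ independent elements $x_i^{s_i}/u^q$
$(0\leq i<m)$ and $u_j^{c_1}/u_1^{c_j}$ $(2\leq j\leq h)$ of
$\Lambda\cong\Z^{m+h-1}$. So $v=0$. This proves that $W$ has general type, as
well as the statement about $p_g$.

The other statements follow from Lemma \ref{upper} with $e=2d$, since the weight
$d/2$ occurs twice and the least weight is $\min c_j$. To check the hypotheses of
that lemma, note first that the three weights $d/2$, $d/2$, $t-1$ divide $2d$.
Now let $p$ be a prime. Some $c_j$ is prime to $p$. If $p$ divides $t=\sum c_j$,
then a second $c_j$ is prime to $p$, and so is $t-1$. If $p$ does not divide $t$,
then some $d/s_i=t\prod_{j\neq i}s_j$ is prime to $p$, and this weight occurs
twice.
\end{proof}

Table \ref{choices} lists the four choices of $(c_1,\ldots,c_h)$ that we need.
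Each satisfies the hypotheses of Proposition \ref{family}; for the second row,
note that $6$ divides $q$ when $m\geq 2$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
& $n=2m+1$, $t=q+1$ & $n=2m+2$, $t=2q+1$\\
\hline
Parts (1), (2): $m\geq 1$ & $(q,\,1)$ & $(q,\,q,\,1)$\\
\hline
Part (3): $m\geq 2$ & $(q/2+1,\,q/2)$ & $(2q/3+1,\,2q/3,\,2q/3)$\\
\hline
\end{tabular}
\medskip
\caption{The weights $c_j$ in dimension $n$.}
\label{choices}
\end{table}

The first row gives the hypersurfaces of small volume in
\cite[section 3.3]{ETW}. The second row begins with
$X_{84}\subset\PP(21^{(2)},14^{(2)},6,4,3)$ for $n=5$,
$X_{156}\subset\PP(39^{(2)},26^{(2)},12,5,4^{(2)})$ for $n=6$, and
$$X_{3612}\subset\PP(903^{(2)},602^{(2)},258^{(2)},42,22,21)$$
for $n=7$. The last is not quasi-smooth, since no weight is congruent to $3612$
modulo $22$. The examples for part (3) in \cite{ETW} have bottom weight
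$(s_{m-1}-1)^2$, which is at least ours and less than twice ours. The difference
does not affect Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\lambda_n=2^{2^{(n-4)/2}}$, so that $\lambda_{n+2}=\lambda_n^2$. The bounds in
parts (1), (2), and (3) are $1/\lambda_n^4$, $\lambda_n^2$, and $\lambda_n$.

Let $n\geq 5$, and write $n=2m+1$ or $n=2m+2$ with $m\geq 2$. Then
\begin{equation}
\label{growth}
q\geq 2\lambda_n\ \text{ for $n$ odd},\qquad
q\geq \tfrac32\lambda_n\ \text{ for $n$ even}.
\end{equation}
Indeed, for $m=2$ we have $q=6$, $\lambda_5=2^{\sqrt2}<3$, and $\lambda_6=4$.
Increasing $m$ by $1$ squares $\lambda_n$ and more than squares $q$.

Now apply Proposition \ref{family}. In the second row of Table \ref{choices}, we
have $\min c_j\geq\lambda_n$ by \eqref{growth}, which proves (3). In the first
row, $p_g(W)>0$. Since $d>q^2$ and $t-1\geq q$, we also have
$$\vol(W)<\frac{2q^2}{q^6\cdot q}<\frac1{q^4}<\frac1{\lambda_n^4}
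\qquad\text{and}\qquad \frac d2>\frac{q^2}2>\lambda_n^2.$$
This proves (1) and (2).

It remains to treat $n\leq 4$. For $m=1$, the first row gives
$X_{12}\subset\PP(3^{(2)},2^{(2)},1)$ and $X_{20}\subset\PP(5^{(2)},4,2^{(2)},1)$.
These have $d/2=3>\lambda_3^2$ and $d/2=5>\lambda_4^2$, which proves (2) for
$n=3,4$. A smooth model of the fourfold has $p_g>0$ and volume at most
$1/20<1/16$, which proves (1) for $n=4$. For (1) with $n=3$, we quote
\cite[section 15.1]{IF}: a general $X_{28}\subset\PP(14,5,4,3,1)$ has terminal
singularities, ample canonical class $\mathcal{O}(1)$, $p_g=1$, and $K^3=1/30$.
Its resolution suffices, as $\lambda_3^4<9$.

Since $\lambda_n\leq 2$ for $n\leq 4$ and $\lambda_2^2=2$, part (3) for
$2\leq n\leq 4$ and part (2) for $n=2$ only ask for an $n$-fold of general type
with $p_g=0$. The Godeaux surface, a free quotient of the Fermat quintic by
$\Z/5$, has ample canonical class and $p_g=0$ \cite[section VII.10]{BHPV}. The
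same holds for its products with curves of genus $2$.
\end{proof}

\end{document}
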